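\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{te}{Theorem}[section]
\newtheorem{de}[te]{Definition}
\newtheorem{lm}[te]{Lemma}
\newtheorem{pp}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{ex}[te]{Example}
\newtheorem{qu}[te]{Question}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\par\vspace*{2mm}}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\el}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\huge \bf Linear equations in one ultrafilter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the equation $a_1p+\dots+a_np=b_1p+\dots+b_mp$ in a nonprincipal ultrafilter $p$ on $\bN$, studied by Maleki and by Hindman, Maleki and Strauss. Suppose that neighbouring coefficients on each side are distinct. It is known that an idempotent $p$ satisfies the equation only if the two sides are identical. We settle the problem of whether the same holds for every $p$: it does not. For example, $p+2p+3p=p+3p$ has solutions in the smallest ideal of $\beta\bN$. We first give a general construction of solutions. Then, for equations whose sides have different coefficient sums, we prove a necessary condition for solvability, in terms of divisibility in a group ring. Together these results decide all such equations, with equal or different sums, that have at most six terms, or at most two terms on one side. For different sums they also determine exactly how much longer than a given side the other side can be.
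\end{abstract}

\section{Introduction}

Addition extends from the set $\bN$ of positive integers to the space $\beta\bN$ of ultrafilters on $\bN$ by the rule
$$A\in p+q\iff\{x\in\bN:A-x\in q\}\in p.$$
This makes $\beta\bN$ a compact right-topological semigroup; our reference for its theory is \cite{HS}. For $a\in\bN$, let $ap$ be the ultrafilter generated by the sets $aA$ with $A\in p$. (It is not the sum of $a$ copies of $p$.) A sequence $\va=(a_1,\dots,a_n)$ in $\bN$ thus gives an ultrafilter $\va(p)=a_1p+\dots+a_np$. This paper is about the equation
\begin{equation}\label{main}
a_1p+a_2p+\dots+a_np=b_1p+b_2p+\dots+b_mp,
\end{equation}
which we call {\it solvable} if it holds for some $p\in\beta\bN\setminus\bN$.

A sequence is {\it compressed} if no two of its consecutive terms are equal. If $p$ is idempotent then $ap+ap=ap$, so only compressed sequences matter. In this case the members of $\va(p)$ contain the Milliken--Taylor systems determined by $\va$. Deuber, Hindman, Leader and Lefmann \cite{DHLL} showed that the systems determined by two non-proportional compressed sequences can be separated by a finite colouring. Maleki \cite{M} proved the corresponding algebraic statement: if $\va$ and $\vb$ are compressed and an idempotent satisfies (\ref{main}), then $\va=\vb$. Linear combinations of an idempotent were also studied by Di Nasso \cite{DN}, by means of iterated nonstandard extensions.

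Hindman, Maleki and Strauss \cite{HMS} investigated (\ref{main}) for arbitrary nonprincipal $p$. Their results imply that a solvable equation has $a_1=b_1$ and $a_n=b_m$. The problem which remained, and which as far as we know has been open since, concerns the other coefficients:
\begin{center}
\it If $\va$ and $\vb$ are compressed and (\ref{main}) is solvable, must $\va=\vb$?
\end{center}
Zelenyuk \cite{Z} found a non-idempotent solution of $p+p=p+p+p$, but the two sides of that equation become the same after compression.

We show that the answer is negative. In fact, the equation
$$up+wp+vp=up+vp$$
is solvable for all $u,v,w\in\bN$. Consequently, in contrast with the theorem of \cite{DHLL}, every finite colouring of $\bN$ admits a sequence $x_1<x_2<\dots$ such that all the numbers $x_i+3x_j$ ($i<j$) and $x_i+2x_j+3x_k$ ($i<j<k$) have the same colour. Solvability can also depend on multiplicative relations among the coefficients: $8p+4p+p=8p+2p+p$ is solvable, while $6p+3p+p=6p+2p+p$ is not.\\

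Section \ref{sdil} collects the facts about minimal left ideals that we need. In Section \ref{ssol} we construct solutions from closed walks in a graph, and answer the question above (Theorem \ref{insert}). In Section \ref{scol} we pass to colourings and obtain obstructions from finite groups. Section \ref{sclass} turns these into a divisibility condition, from which we get the exact range of lengths (Theorem \ref{length}) and the classification of short equations (Theorem \ref{class}). We end with some questions.\\

{\bf Notation.} $\bQ^+$ is the multiplicative group of positive rationals, $\overline A=\{p\in\beta\bN:A\in p\}$, and $K(S)$ is the smallest ideal of a semigroup $S$. The sequences $\va$ and $\vb$ always have lengths $n$ and $m$, and $\Sigma\va=a_1+\dots+a_n$. The {\it ratios} of $\va$ are the numbers $a_{i+1}/a_i$ for $1\leq i<n$. For a prime $\ell$, $v_\ell(x)$ is the exponent of $\ell$ in $x$. All colourings are colourings of $\bN$ with finitely many colours.

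\section{Dilations and minimal left ideals}\label{sdil}

Let $T=\bigcap_{k\in\bN}\overline{k\bN}$. Reduction modulo $k$ extends to a continuous homomorphism from $\beta\bN$ to $\bZ/k\bZ$. Hence $T$ is a closed subsemigroup of $\beta\bN\setminus\bN$ containing all idempotents of $\beta\bN$. The advantage of $T$ is that its elements can be divided by integers.

\begin{lm}\label{action}
The maps $p\mapsto ap$, for $a\in\bN$, extend to an action of $\bQ^+$ on $(T,+)$ by automorphisms.
\end{lm}

\begin{proof}
Let $\gamma=a/b$ with $a,b\in\bN$. The map $x\mapsto\gamma x$ is an additive isomorphism from $b\bN$ onto $a\bN$, so its continuous extension is an isomorphism from $\overline{b\bN}$ onto $\overline{a\bN}$. It takes $\overline{bk\bN}$ onto $\overline{ak\bN}$ for every $k$, and therefore $T$ onto $T$. Functions that agree on some $k\bN$ induce the same map on $T$. So the result does not depend on the choice of $a$ and $b$, and $\gamma(\delta p)=(\gamma\delta)p$.
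\end{proof}

In particular, for $p\in T$ the expression $\va(p)$ makes sense for sequences in $\bQ^+$.

\begin{pp}\label{minimal}
(\cite{HS}, Theorems 1.59 and 1.65) Let $e$ be an idempotent in $K(\beta\bN)$. Then $e\in K(T)$, $T+e$ is a minimal left ideal of $T$, and $e+T$ is a minimal right ideal of $T$.
\end{pp}

Such idempotents exist, and we fix one, $e$, until the end of Section \ref{ssol}. For $a\in\bQ^+$ put $L_a=T+ae$. By Lemma \ref{action}, $ae$ is an idempotent, $L_a$ is a minimal left ideal and $ae+T$ is a minimal right ideal. Note that $q+ae=q$ for all $q\in L_a$. By a {\it translation} we mean a map of the form $q\mapsto q+r$ with $r\in T$.

\begin{lm}\label{bij}
For $a,b\in\bQ^+$, the translation $q\mapsto q+be$ is a bijection from $L_a$ onto $L_b$, and its inverse is also a translation.
\end{lm}

\begin{proof}
$L_a+be$ is a left ideal contained in $L_b$, so it equals $L_b$. Likewise, $ae+be+T$ is a right ideal contained in $ae+T$, so it equals $ae+T$. Hence $ae+be+r=ae$ for some $r\in T$. For $q\in L_a$ we get
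$$q+be+r=q+ae+be+r=q+ae=q.$$
Thus the map is injective, and its inverse is the translation by $r$.
\end{proof}

\section{Construction of solutions}\label{ssol}

Composing the bijections of Lemma \ref{bij} along a closed walk gives a translation of $L_1$. This way of describing the groups in a completely simple semigroup goes back to Graham \cite{G} and Houghton \cite{H}. We combine it with the action of $\bQ^+$.

Consider the directed graph on $\bQ^+$ with an edge $[a,b]$ from $a$ to $b$ for all $a\neq b$. A {\it walk} may also use an edge backwards. Such a step leads from $b$ to $a$ and is denoted by $[a,b]^{-1}$; it is different from $[b,a]$. We let $[a,a]$ denote the empty walk at $a$. Walks are written from left to right, and two walks are regarded as equal if one is obtained from the other by inserting and deleting pairs $EE^{-1}$ and $E^{-1}E$, where $E$ is an edge. For $\gamma\in\bQ^+$, the walk $\gamma W$ is obtained from $W$ by multiplying all its vertices by $\gamma$.

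\begin{de}
For a walk $W$ from $1$ to $1$ and a sequence $\va$ in $\bQ^+$, let $\va(W)$ be the following walk from $a_1$ to $a_n$:
$$\va(W)=(a_1W)\,[a_1,a_2]\,(a_2W)\,[a_2,a_3]\cdots[a_{n-1},a_n]\,(a_nW).$$
\end{de}

\begin{te}\label{walk}
If $\va(W)=\vb(W)$ for some walk $W$ from $1$ to $1$, then $\va(p)=\vb(p)$ for some $p\in e+T+e$. In particular, (\ref{main}) has a solution in $K(\beta\bN)\cap T$.
\end{te}

\begin{proof}
To the edge $[a,b]$ assign the bijection $q\mapsto q+be$ from $L_a$ onto $L_b$, and to $[a,b]^{-1}$ its inverse. For $a=b$ this map is the identity, in agreement with our convention. By composition, every walk $V$ from $a$ to $b$ defines a bijection $q\mapsto q^V$ from $L_a$ onto $L_b$. Equal walks define the same bijection, and by Lemma \ref{bij} it is a translation. Moreover,
\begin{equation}\label{equiv}
(\gamma q)^{\gamma V}=\gamma(q^V)\qquad\mbox{for }\gamma\in\bQ^+,\ q\in L_a.
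\end{equation}
Indeed, for an edge this says that $\gamma q+\gamma be=\gamma(q+be)$, and the property passes to inverses and compositions.

Put $p=e^W$, and choose $r\in T$ such that $q^W=q+r$ for all $q\in L_1$. Then $p=e+r$ and $p\in L_1$, so $e+p=p=p+e$. For $q\in L_1$ we have $q^W=q+e+r=q+p$. By (\ref{equiv}) it follows that $q^{aW}=q+ap$ for all $a\in\bQ^+$ and $q\in L_a$. Therefore, for $q\in L_a$,
$$q^{[a,b](bW)}=q+be+bp=q+bp.$$
Applying the walk $\va(W)$ to $a_1e$, we obtain
$$(a_1e)^{\va(W)}=a_1e+a_1p+a_2p+\dots+a_np=\va(p).$$
In the same way $(b_1e)^{\vb(W)}=\vb(p)$. The two walks are equal, and in particular $a_1=b_1$. Hence $\va(p)=\vb(p)$.
\end{proof}

We can now answer the question from the Introduction.

\begin{te}\label{insert}
For all $u,v,w\in\bQ^+$ there is $p\in K(\beta\bN)\cap T$ such that
$$up+wp+vp=up+vp.$$
In particular, (\ref{main}) is solvable for the distinct compressed sequences $(1,2,3)$ and $(1,3)$.
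\end{te}

\begin{proof}
$Z=[u,w]^{-1}[u,v][w,v]^{-1}$ is a walk from $w$ to $w$, so $W=\frac1wZ$ is a walk from $1$ to $1$. Since $[u,w](wW)[w,v]=[u,v]$, we have
$$(uW)[u,w](wW)[w,v](vW)=(uW)[u,v](vW),$$
and Theorem \ref{walk} applies.
\end{proof}

In the preceding proof the unknown walk occurred only once after cancellation. In the next family it occurs twice, and the solution is a telescoping product.

\begin{te}\label{replace}
Let $u,v,w,z\in\bN$ be such that $uv=wz$ and $u/z=(w/z)^k$ for some $k\in\bZ$. Then there is $p\in K(\beta\bN)\cap T$ such that
$$up+wp+vp=up+zp+vp.$$
\end{te}

\begin{proof}
Interchanging $w$ and $z$ replaces $k$ by $1-k$, so we may assume $k\geq1$. With $\gamma=w/z$ we have $w=z\gamma$, $u=z\gamma^k$ and $v=z\gamma^{1-k}$. Define
$$X_i=[z\gamma^i,z\gamma^{i+1-k}],\qquad Y_i=[z\gamma^{i+1},z\gamma^{i+1-k}],\qquad S_i=Y_iX_i^{-1}.$$
Multiplication by $\gamma$ raises each of these indices by one, and
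$$[u,w]=X_k,\qquad[w,v]=Y_0,\qquad[u,z]=Y_{k-1},\qquad[z,v]=X_0.$$
The walk $S_i$ leads from $z\gamma^{i+1}$ to $z\gamma^i$, and $X_{k-1}^{-1}$ leads from $z$ to $z\gamma^{k-1}$. So $Z=X_{k-1}^{-1}S_{k-2}\cdots S_1S_0$ is a walk from $z$ to $z$. Now
\begin{align*}
[u,w](\gamma Z)[w,v]&=X_kX_k^{-1}S_{k-1}\cdots S_1Y_0=S_{k-1}\cdots S_1Y_0,\\
[u,z]\,Z\,[z,v]&=S_{k-1}\cdots S_1S_0X_0=S_{k-1}\cdots S_1Y_0.
\end{align*}
For $W=\frac1zZ$ we have $zW=Z$ and $wW=\gamma Z$, so Theorem \ref{walk} applies.
\end{proof}

\section{Separation by colourings}\label{scol}

From now on all coefficients are in $\bN$.

\begin{de}
For infinite $X\subseteq\bN$ let
$$\va(X)=\{a_1x_1+\dots+a_nx_n:x_1<\dots<x_n\mbox{ are in }X\}.$$
The sequences $\va$ and $\vb$ are inseparable if for every colouring there is an infinite $X$ such that $\va(X)\cup\vb(X)$ is monochromatic.
\end{de}

The next lemma is the usual ultrafilter proof of Ramsey's theorem.

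\begin{lm}\label{ramsey}
If (\ref{main}) is solvable, then $\va$ and $\vb$ are inseparable.
\end{lm}

\begin{proof}
Let $p$ be a solution and let $C$ be the colour class in $\va(p)=\vb(p)$. For $0\leq i<n$, call $(x_1,\dots,x_i)$ {\it good for} $\va$ if
$$C-(a_1x_1+\dots+a_ix_i)\in a_{i+1}p+\dots+a_np,$$
and call $(x_1,\dots,x_n)$ good for $\va$ if $a_1x_1+\dots+a_nx_n\in C$. The empty tuple is good. If $(x_1,\dots,x_i)$ is good and $i<n$, then the set of $x$ such that $(x_1,\dots,x_i,x)$ is good belongs to $p$. The same applies to $\vb$.

Choose the elements of $X$ in increasing order, so that all increasing tuples of length at most $n$ are good for $\va$ and all those of length at most $m$ are good for $\vb$. At each step the new element has to lie in finitely many members of $p$. Since $p$ is nonprincipal, there are infinitely many choices.
\end{proof}

\begin{co}
Let $u,v,w\in\bN$. For every colouring there are $x_1<x_2<\dots$ such that all the numbers $ux_i+vx_j$ $(i<j)$ and $ux_i+wx_j+vx_k$ $(i<j<k)$ have the same colour.
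\end{co}

We turn to obstructions. Colourings defined by reading consecutive digits, or the gaps between them, were used in \cite{HP} and \cite{DHLL}. We need an expansion that is compatible with multiplication by all the coefficients at once, which expansion in a fixed base need not be.

Fix $\va$ and $\vb$, and a squarefree $D>1$ divisible by every prime that divides one of the coefficients. Let $\Gamma$ be the subgroup of $\bQ^+$ generated by the prime factors of $D$. It is a finitely generated free abelian group containing all $a_i$ and $b_j$.

\begin{lm}\label{digits}
Every $x\in\bN$ has a unique representation $x=r_1s_1+\dots+r_ls_l$ in which $s_i\in\Gamma\cap\bN$, $Ds_i\mid s_{i+1}$, $0<r_i<D$ and $\gcd(r_i,D)=1$. The sequence $\sigma(x)=(s_1,\dots,s_l)$ has the following properties:

(a) $\sigma(ax)=(as_1,\dots,as_l)$ for $a\in\Gamma\cap\bN$;

(b) if $y\in\bN$ and $Ds_l\mid y$, then $\sigma(x+y)$ is the concatenation of $\sigma(x)$ and $\sigma(y)$.
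\end{lm}

\begin{proof}
In any such representation $x/s_1$ is an integer congruent to $r_1$ modulo $D$. So $s_1$ must be the largest divisor of $x$ in $\Gamma\cap\bN$, and $r_1$ must be the residue of $x/s_1$ modulo $D$. With this choice, $x-r_1s_1$ is a nonnegative multiple of $Ds_1$ smaller than $x$. Existence and uniqueness follow by induction.

Multiplying the representation of $x$ by $a$ gives a representation of $ax$, which proves (a). In (b), the first term of $\sigma(y)$ is divisible by $Ds_l$, so the sum of the two representations is a representation of $x+y$.
\end{proof}

To use part (b), we need the elements of $X$ to be divisible by high powers of $D$. A colouring of Rado's type forces this.

\begin{lm}\label{deep}
Let $\va$ and $\vb$ be inseparable and $\Sigma\va\neq\Sigma\vb$. Then for every colouring there is an infinite $X$ such that $\va(X)\cup\vb(X)$ is monochromatic and each power of $D$ divides all but finitely many elements of $X$.
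\end{lm}

\begin{proof}
Put $A=\Sigma\va$, $B=\Sigma\vb$ and choose $M$ with $2^M>A,B$. Refine the given colouring by recording, for each prime $\ell\mid D$, the residue of $v_\ell(x)$ modulo $M$ and the residue of $x/\ell^{v_\ell(x)}$ modulo $\ell^M$. Let $X$ be such that $\va(X)\cup\vb(X)$ is monochromatic for the refined colouring. It suffices to show that, for each prime $\ell\mid D$, $v_\ell$ takes every value only finitely often on $X$.

Suppose that $v_\ell(x)=k$ for infinitely many $x\in X$. Infinitely many of these are congruent to one of them, say $x_0$, modulo $\ell^{k+2M}$. So there are $y\in\va(X)$ and $y'\in\vb(X)$ with $y\equiv Ax_0$ and $y'\equiv Bx_0$ modulo $\ell^{k+2M}$. Since $v_\ell(A),v_\ell(B)<M$, the two residues recorded at $\ell$ are the same for $y$ as for $Ax_0$, and the same for $y'$ as for $Bx_0$. As $y$ and $y'$ have the same colour, we get first $v_\ell(A)=v_\ell(B)$, and then $A/\ell^{v_\ell(A)}\equiv B/\ell^{v_\ell(B)}$ modulo $\ell^M$. Both numbers are smaller than $\ell^M$, so $A=B$, a contradiction.
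\end{proof}

The following structures are finite counterparts of the walks from Section \ref{ssol}.

\begin{de}
A finite system consists of a finite group $G$, an action $(\gamma,g)\mapsto\gamma\cdot g$ of $\Gamma$ on $G$ by automorphisms, a subgroup $\Gamma_0$ of finite index in $\Gamma$ which acts trivially, and a function $c:\Gamma\times\Gamma\to G$ such that

(i) $c(\gamma a,\gamma b)=\gamma\cdot c(a,b)$ for all $\gamma,a,b\in\Gamma$;

(ii) $c(a,b)$ depends only on the cosets $a\Gamma_0$ and $b\Gamma_0$.

\noindent For $h\in G$ we put
$$\va(h)=(a_1\cdot h)\,c(a_1,a_2)\,(a_2\cdot h)\cdots c(a_{n-1},a_n)\,(a_n\cdot h).$$
\end{de}

\begin{te}\label{finite}
Let $\va$ and $\vb$ be inseparable and $\Sigma\va\neq\Sigma\vb$. Then $a_1=b_1$, $a_n=b_m$, and in every finite system there is $h\in G$ such that $\va(h)=\vb(h)$.
\end{te}

\begin{proof}
Fix a finite system (for the first two assertions the trivial one will do). Passing to a smaller $\Gamma_0$, we may assume that distinct coefficients lie in distinct cosets. For $x$ with $\sigma(x)=(s_1,\dots,s_l)$ and for $t\in\Gamma$, let
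$$g_t(x)=c(s_1,ts_2)\,c(s_2,ts_3)\cdots c(s_{l-1},ts_l),$$
which is the identity if $l=1$. This depends on $t$ only through $t\Gamma_0$. By Lemma \ref{digits}(a), $g_t(ax)=a\cdot g_t(x)$ for $a\in\Gamma\cap\bN$. Colour $x$ by its {\it first coset} $s_1\Gamma_0$, its {\it last coset} $s_l\Gamma_0$ and all the values $g_t(x)$. There are finitely many colours.

Take $X$ as in Lemma \ref{deep}. By passing to an infinite subset we arrange two things. First, all elements of $X$ have the same colour; let their first and last cosets be $\lambda\Gamma_0$ and $\mu\Gamma_0$. Second, whenever $x<y$ are in $X$, $s$ is the last term of $\sigma(x)$ and $a$ is a coefficient, $Das$ divides $y$.

Let $x_1<\dots<x_n$ be in $X$ and $y=a_1x_1+\dots+a_nx_n$. By Lemma \ref{digits}, $\sigma(y)$ is the concatenation of $\sigma(a_1x_1),\dots,\sigma(a_nx_n)$. So the first and last cosets of $y$ are $a_1\lambda\Gamma_0$ and $a_n\mu\Gamma_0$. Put $t=\mu/\lambda$, let $g$ be the common value of $g_t$ on $X$, and let $h=\mu^{-1}\cdot g$. In the product $g_t(y)$, the block $\sigma(a_ix_i)$ contributes
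$$a_i\cdot g=\mu\cdot(a_i\cdot h),$$
and the step from this block to the next contributes
$$c(a_i\mu,\,ta_{i+1}\lambda)=c(a_i\mu,\,a_{i+1}\mu)=\mu\cdot c(a_i,a_{i+1}).$$
Hence $g_t(y)=\mu\cdot\va(h)$.

In the same way, any $y'\in\vb(X)$ has first coset $b_1\lambda\Gamma_0$, last coset $b_m\mu\Gamma_0$, and $g_t(y')=\mu\cdot\vb(h)$. Since $y$ and $y'$ have the same colour, all three assertions follow.
\end{proof}

\section{Solvable equations}\label{sclass}

For abelian $G$, Theorem \ref{finite} gives a condition that is easy to test. Write $\el\gamma$ for the element of the group ring $\bZ[\Gamma]$ corresponding to $\gamma\in\Gamma$. For $t\in\Gamma$ define
$$P=\sum_{i=1}^n\el{a_i}-\sum_{j=1}^m\el{b_j},\qquad
J_t=\sum_{\substack{i<n\\ a_{i+1}=ta_i}}\el{a_i}-\sum_{\substack{j<m\\ b_{j+1}=tb_j}}\el{b_j}.$$
Let $d_t$ be the number of occurrences of $t$ among the ratios of $\va$, minus the number of its occurrences among the ratios of $\vb$.

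\begin{te}\label{divis}
Let $\va$ and $\vb$ be inseparable and $\Sigma\va\neq\Sigma\vb$. Then, for every $t\in\Gamma$, $P$ divides $J_t$ in $\bZ[\Gamma]$. In particular, $d_t\in(n-m)\bZ$.
\end{te}

\begin{proof}
Suppose that $J_t$ has a nonzero image $\xi$ in $R=\bZ[\Gamma]/(P)$. This is a finitely generated commutative ring, so it is residually finite. (Take a maximal ideal $I$ containing the annihilator of $\xi$. By Krull's intersection theorem $\xi\notin I^k$ for some $k$, and $R/I^k$ is finite because the field $R/I$ is.) Thus there is a homomorphism $\pi$ from $\bZ[\Gamma]$ onto a finite ring such that $\pi(P)=0$ and $\pi(J_t)\neq0$.

Let $G$ be the additive group of this ring, with $\gamma\cdot g=\pi(\el\gamma)g$. Choose a subgroup $\Gamma_0$ of finite index which acts trivially, and is so small that $t\Gamma_0$ contains no ratio of $\va$ or $\vb$ other than $t$. Put $c(a,b)=\pi(\el a)$ if $b/a\in t\Gamma_0$, and $c(a,b)=0$ otherwise. This is a finite system in which, for every $h\in G$,
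$$\va(h)-\vb(h)=\pi(P)h+\pi(J_t)\neq0.$$
This contradicts Theorem \ref{finite}.

For the last assertion apply the homomorphism $\bZ[\Gamma]\to\bZ$ that sends every $\el\gamma$ to $1$. It sends $P$ to $n-m$ and $J_t$ to $d_t$.
\end{proof}

\begin{te}\label{length}
Let $\vb$ be a compressed sequence of length $m$ and let $k\geq1$. The following conditions are equivalent:

(i) there is a compressed $\va$ of length $m+k$, with $\Sigma\va\neq\Sigma\vb$, such that (\ref{main}) is solvable;

(ii) there is a compressed $\va$ of length $m+k$, with $\Sigma\va\neq\Sigma\vb$, such that $\va$ and $\vb$ are inseparable;

(iii) some number occurs at least $k$ times among the ratios of $\vb$.
\end{te}

\begin{proof}
(i)$\Rightarrow$(ii) is Lemma \ref{ramsey}.

(ii)$\Rightarrow$(iii) By Theorem \ref{divis} every $d_t$ is a multiple of $k$, and clearly $\sum_td_t=k$. Both sequences are compressed, so $d_1=0$. By Theorem \ref{finite},
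$$\prod_tt^{d_t}=\frac{a_n}{a_1}\cdot\frac{b_1}{b_m}=1.$$
If no $d_t$ were negative, exactly one of them would be nonzero, and it would equal $k$. This would give $t^k=1$ for some $t\in\bQ^+\setminus\{1\}$, which is impossible. So $d_t\leq-k$ for some $t$, and this $t$ occurs at least $k$ times among the ratios of $\vb$.

(iii)$\Rightarrow$(i) Choose $k$ indices $j$ with the same ratio $b_{j+1}/b_j=t$, and $w\in\bN\setminus\{1,t\}$. For each of these indices insert $wb_j$ between $b_j$ and $b_{j+1}$. The resulting sequence $\va$ is compressed, has length $m+k$, and $\Sigma\va>\Sigma\vb$. By Theorem \ref{insert} there is $p\in T$ with $p+wp+tp=p+tp$. Multiplying by $b_j$, we get
$$b_jp+wb_jp+b_{j+1}p=b_jp+b_{j+1}p$$
for each chosen $j$. So the inserted terms can be removed from $\va(p)$ one at a time, and $\va(p)=\vb(p)$.
\end{proof}

Thus a solvable equation between compressed sequences with different sums satisfies $n\leq2m-1$. For $m\geq2$, this bound is attained exactly for those compressed $\vb$ which are geometric progressions.

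For short equations we can drop the assumption on the sums, with the help of the following result. (Its second half is proved in \cite{HMS} for semigroups that embed in the circle group, and $\bN$ is one of them.)

\begin{pp}\label{ends}
(\cite{HMS}) If $a,b\in\bN$ are distinct, $p\in\beta\bN\setminus\bN$ and $q,r\in\beta\bN$, then $q+ap\neq r+bp$ and $ap+q\neq bp+r$.
\end{pp}

\begin{te}\label{class}
Let $\va\neq\vb$ be compressed sequences with $n\geq m$. Assume that $m\leq2$ or $n=m=3$; this includes all cases with $n+m\leq6$. Then (\ref{main}) is solvable if and only if one of the following holds:

(a) $\va=(u,w,v)$ and $\vb=(u,v)$ for some $u,v,w$;

(b) $\va=(u,w,v)$ and $\vb=(u,z,v)$, where $uv=wz$ and $u/z=(w/z)^k$ for some $k\in\bZ$.

\noindent If $\Sigma\va\neq\Sigma\vb$, this is also equivalent to $\va$ and $\vb$ being inseparable.
\end{te}

\begin{proof}
In cases (a) and (b) the equation is solvable by Theorems \ref{insert} and \ref{replace}, and then the sequences are inseparable by Lemma \ref{ramsey}.

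Conversely, assume that (\ref{main}) is solvable, or that the sequences are inseparable and have different sums. In both cases they are inseparable, and $a_1=b_1$, $a_n=b_m$. In the first case these equalities follow from Proposition \ref{ends}, after adding $1$ to both sides of (\ref{main}) on the right or on the left. In the second they follow from Theorem \ref{finite}.

$1^\circ$ $m\leq2$. Since $\va\neq\vb$, we have $n>m$, and so $\Sigma\va>\Sigma\vb$. By Theorem \ref{length}, $n-m\leq m-1$. Hence $m=2$ and $n=3$, which is (a).

$2^\circ$ $n=m=3$. Now $\va=(u,w,v)$ and $\vb=(u,z,v)$ with $w\neq z$, so $\Sigma\va\neq\Sigma\vb$. By Theorem \ref{divis} all $d_t$ vanish. In particular $t=w/u$ is a ratio of $\vb$. It is not $z/u$, so it is $v/z$, and $uv=wz$. The remaining ratios $v/w=z/u$ differ from $t$. Therefore
$$P=\el w-\el z,\qquad J_t=\el u-\el z.$$
Let $\Delta$ be the subgroup of $\Gamma$ generated by $w/z$. The natural homomorphism $\bZ[\Gamma]\to\bZ[\Gamma/\Delta]$ sends $P$ to zero, so by Theorem \ref{divis} it sends $J_t$ to zero. This means that $u/z\in\Delta$, which is (b).
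\end{proof}

\begin{ex}
(1) The equation $8p+4p+p=8p+2p+p$ satisfies (b) with $k=2$, so it is solvable.

(2) In $6p+3p+p=6p+2p+p$ the two sides have the same first and last coefficients, and the same ratios $1/2$ and $1/3$. However, $3$ is not an integer power of $3/2$. So the equation is not solvable, and the sequences $(6,3,1)$ and $(6,2,1)$ can be separated by a colouring.

(3) No equation between distinct compressed sequences with at most four terms in total is solvable. Thus the examples given by Theorem \ref{insert} are as short as possible.
\end{ex}

\section{Final remarks and questions}

We have not decided every equation of the form (\ref{main}). When $\Sigma\va\neq\Sigma\vb$, Theorems \ref{walk} and \ref{finite} place solvability between two conditions which do not mention ultrafilters: a solution in walks is sufficient, and a solution in every finite system is necessary. In the range of Theorem \ref{class}, every solvable equation has a solution in walks.

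\begin{qu}
If (\ref{main}) is solvable, is there always a walk $W$ from $1$ to $1$ such that $\va(W)=\vb(W)$?
\end{qu}

In Theorems \ref{finite} and \ref{divis} the assumption $\Sigma\va\neq\Sigma\vb$ was used only through Lemma \ref{deep}. If (\ref{main}) has a solution in $T$, then in the proof of Lemma \ref{ramsey} the $k$-th element of $X$ can be taken from $D^k\bN$. So the conclusions of both theorems hold for such equations whatever the sums are. A positive answer to the next question would therefore extend them to all solvable equations.

\begin{qu}
If (\ref{main}) is solvable and $\Sigma\va=\Sigma\vb$, does it have a solution in $T$?
\end{qu}

\begin{thebibliography}{9}

\bibitem{DHLL} W. Deuber, N. Hindman, I. Leader, H. Lefmann, Infinite partition regular matrices, Combinatorica 15 (1995), 333--355.

\bibitem{DN} M. Di Nasso, Iterated hyper-extensions and an idempotent ultrafilter proof of Rado's theorem, Proc. Amer. Math. Soc. 143 (2015), 1749--1761.

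\bibitem{G} R. L. Graham, On finite 0-simple semigroups and graph theory, Math. Systems Theory 2 (1968), 325--339.

\bibitem{HMS} N. Hindman, A. Maleki, D. Strauss, Linear equations in the Stone-\v Cech compactification of $\bN$, Integers 0 (2000), \#A2.

\bibitem{HP} N. Hindman, J. S. Pym, Free groups and semigroups in $\beta\bN$, Semigroup Forum 30 (1984), 177--193.

\bibitem{HS} N. Hindman, D. Strauss, Algebra in the Stone-\v Cech Compactification: Theory and Applications, 2nd edition, De Gruyter, 2012.

\bibitem{H} C. H. Houghton, Completely 0-simple semigroups and their associated graphs and groups, Semigroup Forum 14 (1977), 41--67.

\bibitem{M} A. Maleki, Solving equations in $\beta\bN$, Semigroup Forum 61 (2000), 373--384.

\bibitem{Z} Y. Zelenyuk, Elements of order 2 in $\beta\bN$, Fund. Math. 252 (2021), 355--359.

\end{thebibliography}

\end{document}
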